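\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\ALG}{\mathit{ALG}}
\DeclareMathOperator{\cg}{cg}
\DeclareMathOperator{\Vol}{Vol}

\title{Chasing Convex Bodies with the Center of Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In convex body chasing, convex sets $K_1,\dots,K_T\subseteq\R^d$ arrive
one at a time, and a player must enter each set on its arrival while
traveling as little as possible. Argue, Gupta, Guruganesh and Tang, and
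independently Sellke, used Steiner points to obtain the competitive ratio
$O(\min(d,\sqrt{d\log T}))$. We prove the same bound by an elementary
volume argument. The algorithm moves to the ordinary center of mass of the
points that can be reached with a budget of about $2d$ times the optimal
cost.
\end{abstract}

\section{Introduction}

An instance of \emph{convex body chasing} is a sequence of nonempty closed
convex \emph{requests} $K_1,\dots,K_T$ in the Euclidean space $\R^d$. An
online algorithm starts at $x_0=0$ and, knowing only $K_1,\dots,K_t$,
picks a point $x_t\in K_t$. It pays
\[ \ALG:=\sum_{t=1}^T\|x_t-x_{t-1}\|. \]
The algorithm is \emph{$\alpha$-competitive} if $\ALG\le\alpha\cdot\OPT$
on every instance, where $\OPT$ is the least cost possible when all the
requests are known in advance.

The problem is due to Friedman and Linial~\cite{FL}, who proved a lower
bound of $\sqrt d$ and asked whether a finite ratio is possible in every
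dimension. Progress came first for \emph{nested}
requests~\cite{BBE,ABC,BKL}, where Bubeck et al.~\cite{BKL} obtained the
ratio $O(\min(d,\sqrt{d\log T}))$ by following the Steiner point. For
general requests, Bubeck, Lee, Li and Sellke~\cite{BLLS} answered the
question with a ratio of $2^{O(d)}$. Argue, Gupta, Guruganesh and
Tang~\cite{AGGT} and Sellke~\cite{Sel} then improved this to
$O(\min(d,\sqrt{d\log T}))$, and Christianson~\cite{Chr} has recently
shown that a ratio of order $d$ is unavoidable when $T$ is unrestricted.
We give a simpler proof of the upper bound.

\begin{theorem}[\cite{AGGT,Sel}]\label{thm:main}
Convex body chasing in Euclidean $\R^d$ has a deterministic online
algorithm whose competitive ratio on sequences of $T\ge2$ requests is
$O(\min(d,\sqrt{d\log T}))$. The algorithm does not need to know $T$.
\end{theorem}

The whole proof is in Section~\ref{sec:algorithm}, and its idea is as
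follows. Fix a budget $R$, and consider the points at which one can end up
after serving the requests so far with total travel less than $R$. This
set starts as a ball of radius $R$ and shrinks over time. However, it
always contains a ball of radius $R-\OPT$, so \emph{if $R>2d\cdot\OPT$,
it keeps at least half of its volume}. While that much mass remains,
deleting an $\e$ fraction of the original ball shifts the center of mass
by $O(\e R)$. The center of mass therefore travels $O(R)$ in total, and
this is the ratio $O(d)$. Section~\ref{sec:sampling}, which the theorem
does not depend on, shows how to estimate the center of mass by sampling.

Both earlier proofs rest on the equivalence of different formulas for a
Steiner point. Argue et al.~\cite{AGGT} take the Steiner point of the set
above with $R=\Theta(\OPT)$, and quote the nested theorem of~\cite{BKL} to
bound its movement. Sellke~\cite{Sel} defines a Steiner point of the work
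function itself. He passes to the Fenchel conjugate, identifies its
gradient almost everywhere, and applies the divergence theorem to equate a
formula that gives feasibility with one that controls movement. The larger
budget lets us drop all of this. We use no Steiner points, support
functions, conjugates or derivatives, and not even the convexity of the
work function. All we need to know about volume is that it is preserved
by isometries and scales with the $d$-th power of length. Sellke's method
does give more than Theorem~\ref{thm:main}, namely the ratio $d$ in every
norm with no doubling step, and we do not recover that.

The new step is the choice of budget and the resulting bound on the
movement of the center of mass. The other ingredients are borrowed, and we
prove each of them in full. Level sets of the work function, with
doubling, and the reflection argument of Lemma~\ref{lem:feasible} come
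from~\cite{AGGT}. Centers of mass were used for nested requests
in~\cite{ABC,BKL}, where thin bodies are handled by recursion and by
padding with a ball, respectively. To get the factor $\sqrt{\log T}$ we
take a maximum over the directions of the steps, as Loginov et
al.~\cite[Lemma~3.1]{LGD} do for Steiner points of nested sets, and we
use the classical estimate for the volume of a cap (see~\cite{Ball}).

\subsection{Notation}

A \emph{$t$-trajectory} is a sequence $y=(y_0,\dots,y_t)$ with $y_0=0$ and
$y_s\in K_s$ for $1\le s\le t$. Its length is
$\ell(y):=\sum_{s=1}^t\|y_s-y_{s-1}\|$. With $y$ ranging over all
$t$-trajectories, the optimal cost so far and the \emph{work function} are
\[ \OPT_t:=\inf_y\ \ell(y)
   \qquad\text{and}\qquad
   w_t(x):=\inf_y\ \bigl(\ell(y)+\|x-y_t\|\bigr). \]
Thus $\OPT_t$ is non-decreasing in $t$, and $\OPT_T=\OPT$. We write
$B(c,r):=\{x:\|x-c\|<r\}$ for the open ball, which is empty when $r\le0$.
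The set of points reachable with \emph{budget} $R>0$ is
\begin{equation}\label{eq:union}
  \Omega_t(R):=\{x: w_t(x)<R\}=\bigcup_y B\bigl(y_t,\,R-\ell(y)\bigr).
\end{equation}
It is open, and hence measurable. The \emph{center of mass} of a bounded
set $\Omega$ of positive volume is
$\cg(\Omega):=\frac1{\Vol(\Omega)}\int_\Omega x\,dx$.

\section{The Algorithm}\label{sec:algorithm}

The algorithm rounds $2d\cdot\OPT_t$ up to a power of two, uses this as
its budget, and moves to the center of mass of the reachable set.

\begin{algorithm}[ht]
\caption{Center-of-Mass Chasing}\label{alg:main}
\begin{algorithmic}[1]
\For{$t=1,2,\dots$}
  \If{$\OPT_t=0$}
    \State $x_t\gets0$
  \Else
    \State $R_t\gets\min\{2^k : k\in\mathbb Z,\ 2^k>2d\cdot\OPT_t\}$
    \State $x_t\gets\cg(\Omega_t(R_t))$
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:volume}
For every $R>0$ we have
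$B(0,R)=\Omega_0(R)\supseteq\Omega_1(R)\supseteq\cdots$. If
$R>2d\cdot\OPT_t$, then $\Omega_t(R)$ has at least half the volume of
$B(0,R)$.
\end{lemma}

\begin{proof}
We have $w_0(x)=\|x\|$. Also $w_{t-1}\le w_t$, because skipping $y_t$ does
not lengthen the route $y_0,\dots,y_t,x$. This gives the first claim. If
$R>2d\cdot\OPT_t$, then some $t$-trajectory is shorter than $R/(2d)$. By
\eqref{eq:union}, $\Omega_t(R)$ then contains a ball of radius
$(1-\frac1{2d})R$, and $(1-\frac1{2d})^d\ge\frac12$ by Bernoulli's
inequality.
\end{proof}

In particular, $x_t$ is well defined. It serves the request because the
reachable set is a union of balls centered in $K_t$.

\begin{lemma}\label{lem:feasible}
For every $t\ge1$, the point chosen by Algorithm~\ref{alg:main} lies in
$K_t$.
\end{lemma}

\begin{proof}
If $\OPT_t=0$, then the closed set $K_t$ is at distance zero from the
origin, so it contains $x_t=0$. Otherwise let $\Omega:=\Omega_t(R_t)$.
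Since $K_t$ is closed and convex, it is enough to show that $\cg(\Omega)$
lies in each closed half-space $H\supseteq K_t$. Write
$H=\{x:f(x)\ge0\}$ with $f$ affine, and let $\rho$ be the reflection in
the boundary of $H$, so that $f\circ\rho=-f$.

If $x\notin H$, then every point of $H$ is at least as close to $\rho(x)$
as to $x$. The balls in~\eqref{eq:union} have their centers in $H$, so any
of them that contains $x$ also contains $\rho(x)$. Hence
$\rho(\Omega\setminus H)\subseteq\Omega\cap H$. As $f\ge0$ on $H$ and
$\rho$ preserves volume,
\[ \int_{\Omega\cap H}f\ \ge\ \int_{\rho(\Omega\setminus H)}f
   \ =\ -\int_{\Omega\setminus H}f . \]
So the average of $f$ over $\Omega$, which equals $f(\cg(\Omega))$, is
non-negative.
\end{proof}

Next we show that the center of mass cannot travel far while half of the
ball remains. Put
\[ \gamma_n:=\min\Bigl(1,\sqrt{2\ln(2en)/d}\Bigr). \]

\begin{lemma}\label{lem:movement}
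Let $B(0,R)=\Omega_0\supseteq\dots\supseteq\Omega_n$ be measurable sets,
with $n\ge1$ and $\Vol(\Omega_n)\ge\frac12\Vol(\Omega_0)$. Then their
centers of mass $c_t:=\cg(\Omega_t)$ satisfy
$\sum_{t=1}^n\|c_{t-1}-c_t\|\le4\gamma_nR$.
\end{lemma}

\begin{proof}
Scale so that $R=1$, and let $z$ be a uniformly random point of
$\Omega_0$. Let $D_t$ be the event $z\in\Omega_{t-1}\setminus\Omega_t$.
These events are disjoint, and their total probability is at most
$\frac12$. Since $z-c_t$ averages to zero over $\Omega_t$,
\begin{equation}\label{eq:step}
  \Pr[z\in\Omega_{t-1}]\cdot(c_{t-1}-c_t)
  =\E\bigl[(z-c_t)\mathbf 1_{z\in\Omega_{t-1}}\bigr]
  =\E\bigl[(z-c_t)\mathbf 1_{D_t}\bigr].
\end{equation}
The probability on the left is at least $\frac12$, and $\|z-c_t\|\le2$.
So step $t$ has length at most $4\Pr[D_t]$, and the total length is at
most $2$. This settles the case $\gamma_n=1$, and it is all that the ratio
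$O(d)$ requires.

For the dependence on $n$, choose unit vectors $u_t$ with
$\ip{u_t,c_{t-1}-c_t}=\|c_{t-1}-c_t\|$, and let
$M:=\max_t|\ip{u_t,z}|$. Then
$|\ip{u_t,c_t}|\le\E[M\mid z\in\Omega_t]\le2\,\E[M]$. Taking the inner
product of~\eqref{eq:step} with $u_t$ and summing over $t$ gives
\[ \sum_{t=1}^n\|c_{t-1}-c_t\|
   \ \le\ 2\sum_{t=1}^n\E\bigl[(M+2\,\E[M])\,\mathbf 1_{D_t}\bigr]
   \ \le\ 4\,\E[M]. \]
To bound $\E[M]$, let $u$ be a unit vector and $0<\e<1$. If
$\ip{u,z}\ge\e$, then $\|z-\e u\|^2\le1-\e^2$. This confines $z$ to a ball
of radius $\sqrt{1-\e^2}$, so it happens with probability at most
$(1-\e^2)^{d/2}\le e^{-d\e^2/2}$. By a union bound over the $2n$ vectors
$\pm u_t$,
\[ \E[M]^2\le\E[M^2]=\int_0^1\Pr[M^2\ge s]\,ds
   \le\int_0^\infty\min\bigl(1,\,2n\,e^{-sd/2}\bigr)\,ds
   =\frac{2\ln(2en)}{d}. \qedhere \]
\end{proof}

It remains to add up the costs for the different budgets.

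\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:main} is feasible by Lemma~\ref{lem:feasible}, and it
pays nothing while $\OPT_t=0$. After that $R_t$ is non-decreasing, so the
times at which it takes a given value $R$ form an interval
$\{m,\dots,n\}$, which we call a \emph{phase}. We charge the algorithm for
a detour to the origin at the end of every phase. This can only increase
its cost.

Fix a phase, and let $c_t:=\cg(\Omega_t(R))$ for all $0\le t\le n$,
including the times before the phase. Since $R>2d\cdot\OPT_n$,
Lemmas~\ref{lem:volume} and~\ref{lem:movement} show that the path
$0=c_0,c_1,\dots,c_n$ has length at most $4\gamma_nR\le4\gamma_TR$. During
the phase the algorithm makes the tour $0,c_m,\dots,c_n,0$, which by the
triangle inequality is at most twice as long as this path. The budgets of
the phases are distinct powers of two, and the largest is
$R_T\le4d\cdot\OPT$, so their sum is at most $8d\cdot\OPT$. Therefore
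\[ \ALG\ \le\ 8\gamma_T\cdot8d\cdot\OPT
   \ =\ 64\min\Bigl(d,\sqrt{2d\ln(2eT)}\Bigr)\cdot\OPT. \qedhere \]
\end{proof}

\section{An Implementation by Sampling}\label{sec:sampling}

As in~\cite[Section~3]{AGGT}, one can estimate $x_t$ by a sample mean and
project the estimate onto $K_t$. Here rejection sampling suffices, because
the reachable set fills half of a known ball. We assume exact oracles that
compute $\OPT_t$, evaluate $w_t$, and project onto $K_t$. (For half-space
requests the first two are second-order cone programs.) We count oracle
calls and do not discuss bit precision.

The modified algorithm stays at the origin while $\OPT_t=0$. At each later
time $t$, it draws uniform points $z\in B(0,R_t)$ until $N:=d^2t^4$ of
them satisfy $w_t(z)<R_t$. It then moves to the projection $x_t'$ of the
mean of these $N$ points onto $K_t$.

\begin{corollary}
On any fixed request sequence, the expected cost of the modified algorithm
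exceeds the cost of Algorithm~\ref{alg:main} by at most $14\cdot\OPT$. The
expected number of evaluations of $w_t$ at time $t$ is at most $2d^2t^4$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:volume}, each draw is accepted with probability at least
$\frac12$, which gives the second claim. The accepted points are
independent and uniform in $\Omega_t(R_t)$, so each has expectation $x_t$
and norm at most $R_t$. Their mean is therefore at expected squared
distance at most $R_t^2/N$ from $x_t$. Since $x_t\in K_t$, projecting onto
$K_t$ does not increase this distance, and so
$\E\|x_t'-x_t\|\le R_t/\sqrt N\le4\cdot\OPT/t^2$. Each such error affects
at most two steps, and $2\sum_{t\ge1}4/t^2<14$.
\end{proof}

\end{document}
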